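\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\hd}{\dim_{\mathrm{H}}}

\title{A short proof of the distance set theorem for \\ conformally generated fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser and Pollicott proved that a planar fractal generated by conformal maps and a transitive subshift of finite type has a distance set of dimension one, provided that its dimension exceeds one, or equals one and the system is strongly separated. We give a short proof of this theorem, including the endpoint, from Frostman's lemma and the maximal ergodic inequality.
\end{abstract}

\section{Introduction}

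The subject of this note is the main distance set result of Fraser and Pollicott \cite[Theorem 2.7]{FP}, restated below as Theorem \ref{main}. Their proof analyses the micromeasures of Gibbs measures in order to apply the theory of CP-chains. The proof given here needs no CP-chains, entropy, Gibbs measures or Fourier analysis, and quotes no projection theorem. It also makes no assumption on the rotations in the system, and no case distinction according to them.

\subsection{Distance sets}

For $F \subseteq \mathbb{R}^2$ and $a \in \mathbb{R}^2$, the \emph{distance set} and the \emph{pinned distance set} are
\[
D(F) = \{ |x-y| : x,y \in F\}, \qquad D_a(F) = \{ |x-a| : x \in F \}.
\]
The planar dimension form of Falconer's problem \cite{Fa85} asks whether $\hd F \geq 1$ forces $\hd D(F) = 1$. Orponen \cite{Or} proved this for self-similar sets of positive length. Ferguson, Fraser and Sahlsten \cite{FFS} adapted his argument to measures generating ergodic CP-chains, and \cite{FP} extended it to conformal systems. All three papers rest on the projection theorems of Hochman and Shmerkin \cite{HS}, and on a theorem of Besicovitch and Miller \cite{BM} for the rectifiable case. Bruce and Jin \cite{BJ} obtained a conclusion for every pin in the set, assuming a transitivity condition on the rotations and the existence of a Gibbs measure of full dimension.

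Much more general results are now available. Shmerkin \cite{Sh} treated all Borel sets whose Hausdorff and packing dimensions are equal and exceed one, using multiscale energy and entropy estimates together with a quantitative radial projection theorem. Shmerkin and Wang \cite{SW} reached the endpoint for this class. In 2026 OpenAI \cite{OAI} announced that $D(F)$ has positive length for every compact $F$ with $\hd F>1$; see \cite{ILLLR} for a simplified account, which is a multiscale Fourier-analytic argument. None of these results is used below. Our contribution is the simplicity of the proof in the conformal case.

\subsection{The method and its sources}

We find one point $p$ and one direction $e$ such that every $C^1$ function whose gradient at $p$ is close to $e$ maps the fractal to a large set. We then show that some pinned distance function, composed with a map of the system, is of this kind. A single pair $(p,e)$ is enough, so the dynamics of the rotations need only preserve a measure, and ergodicity plays no part.

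Several ingredients come from earlier work. The average over directions is Kaufman's \cite{Ka}. Iterating a projection estimate at one scale along an orbit of rotations goes back to Peres and Shmerkin \cite{PS}. Proposition \ref{germ} is a local version, for sets, of the stability of projections under $C^1$ perturbation in \cite{HS}. Lemma \ref{tree}, a form of Kraft's inequality, does the job of the local entropy averages of that paper. The rotation skew product, and the use of symbolic space to avoid separation conditions, are as in Falconer and Jin \cite{FJ} and Bruce and Jin \cite{BJ}; the latter also contains a linearisation like Lemma \ref{taylor}. Pulling back a pin by a map of the system, and the alternative between many directions and a Lipschitz graph, come from Orponen \cite{Or}. The endpoint is handled by a standard porosity argument. What we add is the reduction to a single pair $(p,e)$, its construction directly from a Frostman measure, and the pigeonholing of rotations which produces the pin.

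Besides Cauchy's estimates for holomorphic functions, we use three textbook facts.
\begin{itemize}
\item \emph{Frostman's lemma.} If $K \subset \mathbb{R}^2$ is compact and $0<s<\hd K$, there is a Borel probability measure $\nu$ on $K$ with $\sup_y \int |z-y|^{-s} \, d\nu(z) < \infty$. (Apply \cite[Theorem 8.8]{Ma} with an exponent between $s$ and $\hd K$.)
\item \emph{The mass distribution principle} \cite[Chapter 4]{Fa}. If a nonzero finite Borel measure $\mu$ on $\mathbb{R}$ satisfies $\mu(I) \leq C|I|^t$ for all short intervals $I$, then every Borel set of positive $\mu$-measure has dimension at least $t$.
\item \emph{The maximal ergodic inequality} \cite[Section 1.6]{Wa}. If $\Phi$ preserves a probability measure, $m \geq 0$ is integrable and $\eta>0$, then the set where $\sup_{n \geq 1} \frac1n \sum_{k=0}^{n-1} m \circ \Phi^k > \eta$ has measure at most $\eta^{-1} \int m$.
\end{itemize}

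\subsection{Our setting}

Let $U = (0,1)^2 \subset \mathbb{R}^2 = \mathbb{C}$ and $X = \overline{U}$. A \emph{conformal system} is a finite family $\{S_i\}_{i \in \mathcal{I}}$ of contractions of $X$ into itself, each holomorphic or antiholomorphic on $U$, with the standing \emph{bounded distortion} property of \cite{FP}. To state this property, write $S_u = S_{u_0} \circ \cdots \circ S_{u_{k-1}}$ for a word $u = u_0 \cdots u_{k-1}$, and let $r_u$ be the infimum of $|S_u(x)-S_u(y)|/|x-y|$ over distinct $x,y \in X$. The requirement is that $r_u>0$ and, for some $L$ independent of $u$,
\begin{equation} \label{bd}
r_u |x-y| \ \leq \ |S_u(x) - S_u(y)| \ \leq \ L r_u |x-y| \qquad (x,y \in X).
\end{equation}
This definition includes both the conformal systems and the planar systems of similarities of \cite{FP}. Note that $r_{uu'} \geq r_u r_{u'}$, and that $S_i(U) \subseteq U$ by the open mapping theorem. For $y \in U$ the derivative has the form $D_yS_u = rO$, where $r_u \leq r \leq Lr_u$ and $O$ is an orthogonal matrix, called its \emph{orthogonal part}.

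Let $A$ be an irreducible $\mathcal{I} \times \mathcal{I}$ matrix of zeros and ones. A finite or infinite word is \emph{admissible} if $A_{ij}=1$ whenever $j$ immediately follows $i$ in it. The infinite admissible words form a \emph{transitive subshift of finite type} $\Sigma_A$, and $[v]$ denotes the set of those beginning with $v$. We write $\alpha|_k$ for the first $k$ letters of a sequence $\alpha$, and $\sigma$ for the left shift. Our fractal is
\[
F_A = \Pi(\Sigma_A), \qquad \text{where} \quad \{\Pi(\alpha)\} = \bigcap_{k \geq 1} S_{\alpha|_k}(X).
\]
The \emph{strong separation property} of \cite{FP} implies that the sets $S_i(X)$, $i \in \mathcal{I}$, are pairwise disjoint. This is the only consequence of it that we need.

\section{Results}

Throughout, we fix a conformal system and a transitive subshift of finite type $\Sigma_A$. No separation is assumed unless it is mentioned.

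\subsection{Nonlinear images}

\begin{prop} \label{germ}
Let $v$ be a non-empty admissible word such that $K = \Pi([v])$ lies in $U$, and let $0<t<\min\{1,\hd K\}$. There exist $p \in K$, $e \in S^1$ and $\delta>0$ with the following property. If $f$ is a real $C^1$ function on an open neighbourhood $V$ of $p$ and $|\nabla f(p) - e|<\delta$, then
\[
\hd f(K \cap V) \ \geq \ t.
\]
\end{prop}

The proof is in Section \ref{germproof}.

\subsection{Applications to distance sets}

We call $\Gamma \subseteq \mathbb{R}^2$ a \emph{Lipschitz graph} if there are an orthogonal projection $\pi$ onto a line and a constant $c>0$ such that $|\pi x - \pi y| \geq c|x-y|$ for all $x,y \in \Gamma$. Subsets of Lipschitz graphs are thus Lipschitz graphs.

\begin{thm} \label{pinned}
If $F_A$ is not a finite union of Lipschitz graphs, then
\[
\sup_{a \in F_A} \hd D_a(F_A) \ = \ \min\{1, \hd F_A\}.
\]
\end{thm}

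We deduce this from Proposition \ref{germ} in Section \ref{pinnedproof}. The theorem of Fraser and Pollicott follows in Section \ref{mainproof}.

\begin{thm}[Theorem 2.7 of \cite{FP}] \label{main}
Suppose that $\hd F_A > 1$, or that $\hd F_A \geq 1$ and the strong separation property holds. Then $\hd D(F_A) = 1$.
\end{thm}

The shape of $U$ matters only in showing that $F_A$ meets $U$. The proofs apply equally to any bounded domain $U$ which meets $F_A$ and is mapped into itself by each $S_i$.

\section{Proofs}

\subsection{Two elementary estimates}

\begin{lma} \label{taylor}
For each compact $K \subset U$ there is a constant $C$ such that, for all words $u$, all $y \in K$ and all $y' \in X$,
\[
|S_u(y') - S_u(y) - D_yS_u(y'-y)| \ \leq \ C r_u |y'-y|^2.
\]
\end{lma}

\begin{proof}
Let $R$ be the distance from $K$ to $\partial U$. Either $S_u$ or its conjugate is holomorphic on $B(y,R)$, with derivative bounded by $Lr_u$. By Cauchy's estimate its second derivative is at most $2Lr_u/R$ on $B(y,R/2)$, which proves the claim when $|y'-y| < R/2$. Otherwise, (\ref{bd}) bounds the left side by $2Lr_u|y'-y| \leq 4Lr_u|y'-y|^2/R$.
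\end{proof}

\begin{lma} \label{tree}
Let $(q_w)_{w \in W}$ be a probability vector on a finite set $W$, let $P$ be the associated product measure on $W^{\mathbb{N}}$, and let $Z \subseteq W^{\mathbb{N}}$ be a Borel set with $P(Z)>0$. For a word $u$ over $W$, let $b(u)$ be the sum of $q_w$ over the letters $w$ such that some element of $Z$ begins with $uw$. Then for each $n \geq 1$ there is $\omega \in Z$ with
\[
P(Z) \ \leq \ b(\omega|_1) \, b(\omega|_2) \cdots b(\omega|_n).
\]
\end{lma}

\begin{proof}
Put $P_u = P\{\eta : u\eta \in Z\}$. Then $P_u = \sum_w q_w P_{uw} \leq b(u) \max_w P_{uw}$. Start with the empty word and append a maximising letter $n+1$ times. The resulting word $u$ satisfies
\[
0 \ < \ P(Z) \ \leq \ b(u|_0) \, b(u|_1) \cdots b(u|_n) \, P_u.
\]
In particular $P_u>0$, so some $\omega \in Z$ begins with $u$. Finally, $b(u|_0)$ and $P_u$ are at most $1$.
\end{proof}

\subsection{Proof of Proposition \ref{germ}} \label{germproof}

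Fix $s$ with $t<s<\min\{1,\hd K\}$, and let $\nu$ be given by Frostman's lemma for $K$ and $s$. The small number $\delta \in (0,1)$ will be fixed in Step 3. Constants implied by $\lesssim$ depend only on the system, $A$, $v$, $s$ and $\nu$, and in particular not on $\delta$.

\medskip
\noindent \emph{Step 1: an alphabet at scale $\delta$.} For all small $\delta$ there are a finite set $W$ of words and a Borel partition $\{K_w\}_{w \in W}$ of $K$ such that, for each $w \in W$,
\begin{itemize}
\item[(a)] $w$ begins with $v$, and $wv$ is admissible;
\item[(b)] $\delta \leq r_w \lesssim \delta$;
\item[(c)] $K_w \cup S_w(X)$ has diameter $\lesssim \delta$.
\end{itemize}
Indeed, let $\rho = \min_i r_i$. By irreducibility there is $\ell$ such that each admissible word $u$ can be extended by at most $\ell$ letters to a word $w(u)$ with $w(u)v$ admissible. For each $\alpha \in [v]$ take its shortest prefix $u$ with $r_u \leq \rho^{-\ell-1}\delta$. For small $\delta$ this prefix begins with $v$ and satisfies $r_u \geq \rho^{-\ell}\delta$, so $w(u)$ satisfies (a) and (b). Only finitely many prefixes $u$ occur, and the sets $S_u(X)$ cover $K$. Assign each point of $K$ to the first of these sets containing it, in some fixed order, and then to the word $w(u)$. Property (c) holds because $S_u(X)$ contains $S_{w(u)}(X)$ and has diameter $\lesssim \delta$.

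Give $\Omega = W^{\mathbb{N}}$ the product measure $P$ with weights $q_w = \nu(K_w)$. For $\omega = (\omega_0,\omega_1,\dots) \in \Omega$, the notations $\sigma\omega$ and $\omega|_k$ refer to the alphabet $W$. By (a) the concatenation $\omega_0\omega_1\cdots$ belongs to $[v]$, so it codes a point $x(\omega) \in K$, and $x(\omega) = S_{\omega|_k}(x(\sigma^k\omega))$ for all $k$.

Let $O_k(\omega)$ be the orthogonal part of the derivative of $S_{\omega|_k}$ at $x(\sigma^k\omega)$, and define $\Phi$ on $\Omega \times S^1$ by
\[
\Phi(\omega,e) = \big(\sigma\omega, \, O_1(\omega)^{-1}e\big).
\]
The chain rule gives $\Phi^k(\omega,e) = (\sigma^k\omega, O_k(\omega)^{-1}e)$. The map $\Phi$ preserves $P \times \lambda$, where $\lambda$ is normalised arc length, because $\sigma$ preserves $P$ and orthogonal maps preserve $\lambda$.

\medskip
\noindent \emph{Step 2: linearisation.} We claim that the following holds with a constant $\kappa \lesssim 1$. Let $e \in S^1$, and let $f$ be $C^1$ on a disc $V$, with $|\nabla f - e| \leq \delta$ throughout $V$. Suppose that $k \geq 0$ and that $\omega,\omega' \in \Omega$ satisfy
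\begin{equation} \label{close}
\omega|_{k+1} = \omega'|_{k+1}, \qquad x(\omega), x(\omega') \in V, \qquad |f(x(\omega')) - f(x(\omega))| \leq \delta^{k+2}.
\end{equation}
Then, with $e_k = O_k(\omega)^{-1}e$,
\begin{equation} \label{strip}
\big| e_k \cdot \big( S_{\omega_k}(z) - x(\sigma^k\omega) \big) \big| \ \leq \ \kappa\delta^2 \qquad \text{for all } z \in K_{\omega'_{k+1}}.
\end{equation}

To prove this, write $u = \omega|_k$, $y = x(\sigma^k\omega)$, $y' = x(\sigma^k\omega')$ and $D_yS_u = rO_k(\omega)$. By (b) we have $r \geq r_u \geq \delta^k$. Both $y$ and $y'$ lie in $S_{\omega_k}(X)$, so $|y'-y| \lesssim \delta$. Hence the vector $\xi = x(\omega') - x(\omega) = S_u(y') - S_u(y)$ has length $\lesssim r\delta$. The mean value theorem and Lemma \ref{taylor} give, respectively,
\[
|e \cdot \xi| \ \leq \ \delta^{k+2} + \delta|\xi| \ \lesssim \ r\delta^2
\qquad \text{and} \qquad
|e \cdot \xi - r \, e_k \cdot (y'-y)| \ \lesssim \ r\delta^2.
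\]
Therefore $|e_k \cdot (y'-y)| \lesssim \delta^2$. Now let $z \in K_{\omega'_{k+1}}$. By (c) we have $|z - x(\sigma^{k+1}\omega')| \lesssim \delta$, and applying $S_{\omega_k}$ gives $|S_{\omega_k}(z) - y'| \lesssim \delta^2$. This proves (\ref{strip}).

\medskip
\noindent \emph{Step 3: the choice of $\delta$, $e$ and $p$.} Define a Borel function on $\Omega \times S^1$ by
\[
m(\omega,e) \ = \ \nu\big\{ z \in K : \big| e \cdot \big(S_{\omega_0}(z) - x(\omega)\big) \big| \leq \kappa\delta^2 \big\}.
\]
For a nonzero vector $\xi$ and $\eta>0$ we have $\lambda\{e : |e \cdot \xi| \leq \eta\} \leq \min\{1, \eta/|\xi|\} \leq (\eta/|\xi|)^s$. Also $|S_{\omega_0}(z) - x(\omega)| \geq \delta|z - x(\sigma\omega)|$ by (b). By Fubini's theorem, for every $\omega$,
\[
\int m(\omega,e) \, d\lambda(e) \ \leq \ (\kappa\delta)^s \int |z - x(\sigma\omega)|^{-s} \, d\nu(z) \ \lesssim \ \delta^s.
\]
Since $s>t$, we may now fix $\delta$ so small that $\int m \, d(P \times \lambda) < \delta^t$. By the maximal ergodic inequality, there is a set of positive $P \times \lambda$ measure on which all the averages $\frac1n \sum_{k=0}^{n-1} m \circ \Phi^k$ are at most $\delta^t$. Fix $e \in S^1$ such that the corresponding section $E \subseteq \Omega$ of this set has $P(E)>0$. The inequality of arithmetic and geometric means gives
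\begin{equation} \label{product}
\prod_{k=0}^{n-1} m\big(\Phi^k(\omega,e)\big) \ \leq \ \delta^{tn} \qquad \text{for all } \omega \in E, \ n \geq 1.
\end{equation}
Let $p \in K$ be any point in the support of the image of $P|_E$ under $x$.

\medskip
\noindent \emph{Step 4: the dimension bound.} Let $f$ and $V$ be as in the proposition. Shrinking $V$, we may assume that it is a disc centred at $p$ on which $|\nabla f - e| \leq \delta$. The set $E' = E \cap x^{-1}(V)$ has positive measure by the choice of $p$. Let $\mu$ be the image of $P|_{E'}$ under $f \circ x$. This is a nonzero measure carried by $f(K \cap V)$.

Take $n \geq 1$ and an interval $I$ with $|I| \leq \delta^{n+1}$ and $\mu(I)>0$. Apply Lemma \ref{tree} to $Z = \{\omega \in E' : f(x(\omega)) \in I\}$, obtaining a sequence $\omega \in Z$. Let $0 \leq k \leq n-1$. Each letter $w$ counted in $b(\omega|_{k+1})$ equals $\omega'_{k+1}$ for some $\omega' \in Z$ with $\omega'|_{k+1} = \omega|_{k+1}$, and this $\omega'$ satisfies (\ref{close}). By (\ref{strip}), the whole of $K_w$ lies in the set whose $\nu$-measure defines $m(\Phi^k(\omega,e))$. The sets $K_w$ are disjoint, so $b(\omega|_{k+1}) \leq m(\Phi^k(\omega,e))$. Thus, by (\ref{product}),
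\[
\mu(I) \ = \ P(Z) \ \leq \ \prod_{k=0}^{n-1} b(\omega|_{k+1}) \ \leq \ \delta^{tn}.
\]
Given any interval with $0<|I| \leq \delta^2$, choose $n$ with $\delta^{n+2} < |I| \leq \delta^{n+1}$ to obtain $\mu(I) \leq \delta^{-2t}|I|^t$. The mass distribution principle now yields $\hd f(K \cap V) \geq t$. \qed

\subsection{Proof of Theorem \ref{pinned}} \label{pinnedproof}

The upper bound holds because $D_a(F_A) \subset \mathbb{R}$ is a Lipschitz image of $F_A$. For the lower bound we may assume that $\hd F_A>0$. Fix $t$ with $0<t<\min\{1,\hd F_A\}$.

The boundary of $U$ is a union of four Lipschitz graphs, so $F_A$ meets $U$. Hence some admissible word $v'$ has $S_{v'}(X) \subset U$. Choose $i \in \mathcal{I}$ with $\hd \Pi([i]) = \hd F_A$, and lengthen $v'$ so that $v = v'i$ is admissible. Then $K = \Pi([v]) = S_{v'}(\Pi([i]))$ lies in $U$, and $\hd K = \hd F_A$ by (\ref{bd}). Let $p$, $e$ and $\delta$ be given by Proposition \ref{germ}.

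Consider the words $u$ for which $uv$ is admissible. Each satisfies $S_u(K) \subseteq F_A$. Put $p_u = S_u(p)$, and let $O_u$ be the orthogonal part of $D_pS_u$. By irreducibility every admissible word is a prefix of such a $u$, so the points $p_u$ are dense in $F_A$. Let $\Theta \subset S^1$ be a finite set such that every unit vector is at distance less than $\delta/2$ from $\Theta$, and for $\theta \in \Theta$ put
\[
\Gamma_\theta \ = \ \big\{ p_u : |O_u e - \theta| < \delta/2 \big\}.
\]
The closures of these finitely many sets have union $F_A$, and the closure of a Lipschitz graph is a Lipschitz graph. So some $\Gamma_\theta$ is not a Lipschitz graph. In particular the projection onto $\theta^\perp$ is not bi-Lipschitz on $\Gamma_\theta$, which means that $\Gamma_\theta$ contains pairs of distinct points whose direction is arbitrarily close to $\pm\theta$. Ordering such a pair suitably, we find a word $u$ and a point $a \in \Gamma_\theta \setminus \{p_u\}$ with
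\[
|O_u e - \theta| < \delta/2 \qquad \text{and} \qquad \bigg| \frac{p_u - a}{|p_u - a|} - \theta \bigg| < \delta/2.
\]
The function $f(z) = |S_u(z) - a| / \|D_pS_u\|$ is $C^1$ on an open neighbourhood $V$ of $p$, and
\[
|\nabla f(p) - e| \ = \ \bigg| O_u^{-1} \frac{p_u - a}{|p_u - a|} - e \bigg| \ = \ \bigg| \frac{p_u - a}{|p_u - a|} - O_u e \bigg| \ < \ \delta.
\]
Since $f(K \cap V)$ lies in a dilate of $D_a(F_A)$, Proposition \ref{germ} gives $\hd D_a(F_A) \geq t$. As $a \in F_A$ and $t$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{main}} \label{mainproof}

We have $D_a(F_A) \subseteq D(F_A) \subset \mathbb{R}$ for all $a \in F_A$. By Theorem \ref{pinned}, it is therefore enough to show that every Lipschitz graph $\Gamma \subseteq F_A$ has $\hd \Gamma < \hd F_A$. Let $\pi$ and $c$ be as in the definition of a Lipschitz graph. Then $\hd \Gamma = \hd \pi\Gamma \leq 1$, which settles the case $\hd F_A>1$.

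Now assume strong separation, and let $\gamma>0$ be the least distance between two of the sets $S_i(X)$. For any $x_1, \dots, x_N \in F_A$,
\begin{equation} \label{chain}
|x_1 - x_N| \ \leq \ \frac{L \operatorname{diam} X}{\gamma} \, \max_{1 \leq j<N} |x_j - x_{j+1}|.
\end{equation}
To see this when $x_1 \neq x_N$, let $u$ be the longest common prefix of the codings of all $N$ points. The points lie in $S_u(X)$, whose diameter is at most $Lr_u \operatorname{diam} X$. The codings of some consecutive pair differ at the letter after $u$, so those two points are at least $\gamma r_u$ apart.

Divide an arbitrary interval $J$ into $N \geq 3$ equal closed subintervals, and suppose that each meets $\pi\Gamma$. Choose $x_j \in \Gamma$ projecting into the $j$th one. Then
\[
|x_1 - x_N| \geq \frac{(N-2)|J|}{N} \qquad \text{and} \qquad |x_j - x_{j+1}| \leq \frac{2|J|}{cN},
\]
so (\ref{chain}) forces $N - 2 \leq 2L \operatorname{diam} X/(c\gamma)$. Fix $N$ too large for this to hold. Then $\pi\Gamma$ misses one of the $N$ parts of every interval. Starting from an interval $J$ containing $\pi\Gamma$ and iterating, we cover $\pi\Gamma$ by at most $(N-1)^n$ intervals of length $N^{-n}|J|$, for every $n$. Hence
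\[
\hd \Gamma \ = \ \hd \pi\Gamma \ \leq \ \frac{\log(N-1)}{\log N} \ < \ 1 \ \leq \ \hd F_A,
\]
as required. \qed

\end{document}
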